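\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Can a manifold with three summands have a reducible surgery?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baker and Hoffman conjectured that a hyperbolic knot in a closed orientable $3$-manifold with $n\ge3$ prime summands has no non-trivial reducible Dehn surgery. We prove this for all knots that meet some essential sphere in fewer than $\max\{6,n\}$ points. This settles the first non-trivial case, in which the sphere is a Conway sphere for the knot. For the remaining knots the conjecture stays open.
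\end{abstract}

\section{Introduction}

The Cabling Conjecture \cite{GS} predicts that hyperbolic knots in $S^3$ have no reducible surgeries. In other manifolds such surgeries do occur, even when the ambient manifold is itself reducible \cite{GLi,EW,HM}. Baker and Hoffman \cite[Conjecture 5]{BH} proposed that a third summand rules them out.

\begin{conjecture}[Baker--Hoffman]\label{conj}
A closed orientable $3$-manifold with at least three prime summands contains no hyperbolic knot with a non-trivial reducible surgery.
\end{conjecture}

The conjecture holds for non-integral surgeries by a theorem of Gordon and Luecke \cite{GLu}. It holds for manifolds with an $S^1\times S^2$ summand by a theorem of Scharlemann \cite{Sch}, and for manifolds with first Betti number at least $2$ by a theorem of Gabai \cite{Ga}. We know of no published result on the remaining cases. Every closed orientable $3$-manifold contains a hyperbolic knot with a toroidal surgery \cite{BH}, so a proof has to distinguish spheres from tori.

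A hyperbolic knot meets every separating essential sphere in at least four points, so four is the first case to consider. We prove the following.

\begin{thmA}\label{main}
Let $M$ be a closed orientable $3$-manifold with $n\ge3$ prime summands, and let $k\subset M$ be a hyperbolic knot. If some non-trivial Dehn surgery on $k$ is reducible, then $k$ meets every essential sphere in $M$ in at least $\max\{6,n\}$ points.
\end{thmA}

There is no restriction on the summands of $M$, or on the reducing sphere in the surgered manifold. The bound $n$ follows quickly from the theorems of Scharlemann and Gabai, and the work lies in the bound $6$. We do not prove Conjecture \ref{conj} in full.

Passing to double branched covers gives a statement about band surgery.

\begin{corA}\label{maincor}
Let $L\subset S^3$ be a connected sum of at least three non-trivial links, and let $B$ be a regular neighbourhood of an arc $\tau$ with its ends on $L$. Suppose that the double cover of $S^3\smallsetminus B$ branched over $L$ is hyperbolic, and that $\tau$ meets some sphere expressing $L$ as a non-trivial connected sum in at most two points. Then every non-trivial rational tangle replacement in $B$ yields a non-split prime link.
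\end{corA}

The proof uses intersection graphs, as in \cite{GLi,CGLS,Wu,BZ}. In \S\ref{graphs} we show that a minimal essential sphere cuts the knot exterior into two handlebodies, and we set up the graphs. In \S\ref{short} we show that the handlebody containing two summands has almost no short meridians. An Euler characteristic count then produces a \emph{spine} (Definition \ref{spine}), along which $k$ crosses a lens space summand in two strands. In \S\ref{spines} we use the spine to exchange $k$ for the core of that lens space. This replaces two slopes at distance one by two slopes at distance at least two, and a second pair of graphs gives a contradiction.

\section{The graphs}\label{graphs}

Throughout, $M$ and $k$ are as in Theorem \ref{main}. Let $X$ be the exterior of $k$, let $T=\partial X$, let $\alpha$ be the meridian, and let $\beta\ne\alpha$ be a slope such that $X(\beta)$ is reducible. Since $X$ is hyperbolic, it is irreducible and contains no essential annulus or torus. Moreover $\alpha$ is neither trivial nor a proper power in $\pi_1(X)$.

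We use the three results mentioned above in the following form.

\begin{theorem}\label{known}
Let $W$ be a compact, connected, orientable, irreducible $3$-manifold with incompressible boundary. Let $\sigma\ne\sigma'$ be slopes on a torus component $T$ of $\partial W$, with $W(\sigma)$ reducible.
\begin{enumerate}
\item[(a)] \textup{\cite{GLu}} If $W(\sigma')$ is reducible, then $\sigma$ and $\sigma'$ are at distance one.
\item[(b)] \textup{\cite[Theorem 6.1]{Sch}} If $W(\sigma')$ has compressible boundary or contains a non-separating sphere, then $W$ contains an essential annulus with both boundary curves on $T$.
\item[(c)] \textup{\cite{Ga}} If $\partial W=T$, $W$ is atoroidal and $H_2(W)\ne0$, then $W(\sigma')$ is irreducible.
\end{enumerate}
\end{theorem}

Thus $\alpha$ and $\beta$ are at distance one, and all spheres in $M$ and in $X(\beta)$ separate.

Choose an essential sphere $\widehat P\subset M$ meeting $k$ in the least possible number $p$ of points. Then $P=\widehat P\cap X$ is incompressible and boundary-incompressible, $p$ is even, and $p\ge4$. The surface $P$ cuts $X$ into two pieces $Y_1,Y_2$, and $\widehat P$ gives a decomposition $M=M_1\#M_2$. We have $M_i=Y_i\cup H_i$, where $H_i$ is a handlebody of genus $p/2$. It consists of a ball, whose $1$-handles are neighbourhoods of the arcs of $k$ on that side.

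\begin{lemma}\label{handlebody}
Both $Y_1$ and $Y_2$ are handlebodies. Consequently $n\le p$.
\end{lemma}

\begin{proof}
Suppose that $Y_i$ is not a handlebody. Compressing $\partial Y_i$ as far as possible leaves a non-empty submanifold $Z\subset\operatorname{int}Y_i$ whose boundary is incompressible in $Y_i$, and hence in $X$. No component of $\partial Z$ is a torus, since a torus parallel to $T$ must meet $P$.

Let $W$ be the closure of $X\smallsetminus Z$. It is connected, irreducible and atoroidal. Its boundary is incompressible, and it contains no essential annulus with both ends on $T$. The sphere $\widehat P$ shows that $W(\alpha)$ is reducible, so $W(\beta)$ has incompressible boundary by Theorem \ref{known}(b). As $X(\beta)=W(\beta)\cup Z$ is reducible, so is $W(\beta)$.

To each component of $\partial Z\subset\partial W$, glue an irreducible, atoroidal, anannular manifold with incompressible boundary that contains a closed non-separating surface. Such manifolds exist by \cite{My}. The result is irreducible and atoroidal, has $H_2\ne0$, and has two reducible fillings. This contradicts Theorem \ref{known}(c).

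Each $M_i$ therefore has Heegaard genus at most $p/2$, and so has at most $p/2$ prime summands by Haken's lemma \cite{Ha}.
\end{proof}

It remains to exclude $p=4$, which we assume from now on. Number the sides so that $M_2$ is not prime, and write $Y=Y_2$ and $H=H_2$. By Haken's lemma, $M_2$ is a connected sum of two lens spaces.

Let $x,y$ be the cores of the two annuli $Y_1\cap T$, and let $z,w$ be the cores of the two annuli $Y\cap T$. These curves bound complete disk systems in $H_1$ and $H$ respectively. We use the same letters for the dual generators of $\pi_1(H_1)$ and $\pi_1(H)$. An oriented curve on $\partial Y$ then \emph{spells} a cyclic word in $z^{\pm1},w^{\pm1}$, with one letter for each crossing of $z\cup w$, and similarly for $\partial Y_1$. A \emph{meridian} will mean the boundary of an essential disk in $Y$. The word spelled by a meridian is trivial in $\pi_1(M_2)$.

Choose an essential sphere $\widehat Q\subset X(\beta)$ meeting the core of the filling in the least possible number $q$ of points, and put $Q=\widehat Q\cap X$. Arrange that each boundary curve of $Q$ meets each boundary curve of $P$ once, and that all arcs and circles of $P\cap Q$ are essential in both surfaces. The arcs are the edges of a graph $G_P$ on $\widehat P$, with four vertices of valence $q$. The \emph{faces} of $Q$ are the components of $Q$ cut along $P$, and the \emph{corners} of a face are its arcs in $T$.

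\begin{lemma}\label{faces}
The graph $G_P$ has no loops, and any two edges with the same ends are parallel. Each disk face of $Q$ is an essential disk in $Y_1$ or $Y$, and spells a cyclically reduced word of length at least $2$. There are at least $q+2$ disk faces, and each of $Y_1,Y$ contains $2q$ corners.
\end{lemma}

\begin{proof}
A loop at a vertex $a$ would have exactly one other vertex $b$ on one of its sides. There is no room for an essential loop at $b$, so all $q$ edges at $b$ would end at $a$. Then $a$ would have valence at least $q+2$.

Similarly, if two edges from $a$ to $b$ separated the other two vertices, all $2q$ edges at those vertices would end at $a$ or $b$. This is again too many.

The words are cyclically reduced because there are no loops. A word of length $1$ would give a boundary compression of $P$. Finally, $P\cap Q$ has $2q$ arcs, so the Euler characteristics of the faces sum to $(2-q)+2q$. Each of the four annuli in $T$ contains $q$ corners.
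\end{proof}

\section{Analysis of short meridians}\label{short}

In this section we exploit the fact that $M_2$ is not prime. For a curve $f\subset\partial Y=\partial H$, let $H[f]$ denote $H$ with a $2$-handle attached along $f$.

\begin{lemma}\label{twice}
Every meridian meets each of $z$ and $w$ at least twice.
\end{lemma}

\begin{proof}
Suppose that a meridian meets $w$ once. Then attaching a $2$-handle to $Y$ along $w$ gives a solid torus. So $M_2$ has Heegaard genus at most one, a contradiction.

Suppose that a meridian misses $w$. Then $w$ lies on the boundary of a solid torus obtained by cutting $Y$ along a disk. As $w$ represents $\alpha$, it is neither trivial nor a proper power, so it is a longitude of this solid torus. Hence some meridian meets $w$ once. The same arguments apply to $z$.
\end{proof}

\begin{lemma}\label{fibre}
Let $f$ be a non-separating meridian. Suppose that $H[f]$ is Seifert fibred over a disk, and that a curve $h\subset\partial Y\smallsetminus f$ is a regular fibre. Then $h$ meets both $z$ and $w$.
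\end{lemma}

\begin{proof}
The manifold $M_2$ is the Dehn filling of $H[f]$ by the solid torus obtained by cutting $Y$ along the disk bounded by $f$. Every filling along a slope other than the fibre is Seifert fibred over $S^2$, and hence is prime. So $h$ bounds a disk in the filling torus. Thus $h$ is a meridian, and Lemma \ref{twice} applies.
\end{proof}

\begin{lemma}\label{sep}
Let $\delta\subset P$ be a curve that separates $z$ from $w$ in $\partial Y$. Then every meridian meets $\delta$ at least four times. In particular, no meridian spells a word $z^iw^j$.
\end{lemma}

\begin{proof}
The curve $\delta$ bounds a disk that cuts $H$ into two solid tori $H_z,H_w$, with meridian curves $z,w$. Let $f$ be a meridian in minimal position with respect to $\delta$. By Lemma \ref{twice}, $f$ meets $\delta$.

Suppose that it does so twice. Then $f$ is non-separating and consists of one essential arc in each of the two punctured tori bounded by $\delta$. Let $h_z,h_w$ be the non-separating curves in these punctured tori that miss the arcs. By Lemma \ref{twice}, $h_z$ is not isotopic to $z$, and $h_w$ is not isotopic to $w$.

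Now $H[f]$ is obtained by gluing $H_z$ to $H_w$ along annuli whose cores are parallel to $h_z$ and $h_w$. So it is Seifert fibred over a disk with fibre $h_z$. But $h_z$ misses $w$, contrary to Lemma \ref{fibre}.

For the last statement, suppose that $f$ spells $z^iw^j$. Then $|i|,|j|\ge2$ by Lemma \ref{twice}. So $f\cap P$ contains an arc joining the two boundary curves of $P$ next to $z$, and an arc joining the two next to $w$. The curve $\delta\subset P$ that separates these two arcs can be made to meet $f$ just twice.
\end{proof}

\begin{definition}\label{spine}
A \emph{spine} of order $\ell\ge2$ consists of a solid torus $V\subset\operatorname{int}X$ and an embedded pair of pants $\Pi\subset X$ such that:
\begin{enumerate}
\item[(a)] $\Pi\cap T$ consists of two boundary curves of $\Pi$, both of slope $\alpha$;
\item[(b)] $\Pi\cap V$ is the third boundary curve $\gamma$, which lies in $\partial V$ and winds $\ell$ times around $V$.
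\end{enumerate}
The spine is \emph{untwisted} if the two curves $\Pi\cap T$, oriented as part of $\partial\Pi$, run in opposite directions on $T$. Otherwise it is \emph{twisted}.
\end{definition}

A twice-punctured projective plane in $X$ with boundary slope $\alpha$ gives a spine of order $2$: take $V$ to be a neighbourhood of a one-sided curve in it. Moving this curve across a puncture reverses one of the two directions, so the spine can be chosen untwisted. Conversely, every spine of order $2$ gives such a projective plane, because $\gamma$ then bounds a M\"obius band in $V$.

\begin{lemma}\label{five}
If some meridian spells a cyclically reduced word of length at most $5$, then $X$ contains an untwisted spine.
\end{lemma}

\begin{proof}
Let $f$ be such a meridian. By Lemma \ref{twice} and symmetry, we may assume that it spells $wz^iw^{\pm1}z^j$, with $2\le|i|+|j|\le3$.

Suppose that the sign is negative, so that $i,j\ne0$. If $i=j$, we interchange $z$ and $w$ to reach the case of positive sign. Otherwise $\langle z,w\mid f\rangle$ is either $\Z^2$, or a soluble Baumslag--Solitar group with abelianisation $\Z$ or $\Z\times\Z_3$. It maps onto the free product $\pi_1(M_2)$. This is impossible, because the only soluble non-trivial free product is $\Z_2*\Z_2$, which is non-abelian and has abelianisation $\Z_2^2$.

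So the sign is positive. Cut $H$ along the disk $D$ bounded by $w$ to get a solid torus $U$. The two copies of $D$ and the two arcs of $f$ have as neighbourhood an annulus in $\partial U$, which winds $|i-j|$ times around $U$. The union of $D\times I$ with the $2$-handle on $f$ is a second solid torus. It meets $U$ in this annulus, which winds twice around it.

If $i\ne j$, then $H[f]$ is therefore Seifert fibred over a disk, with a fibre that misses $f\cup w$. This contradicts Lemma \ref{fibre}. Hence $f$ spells $(wz^{\pm1})^2$.

Now $f\cap P$ consists of two arcs joining one pair of boundary curves of $P$ and two arcs joining the other pair. The arcs of each pair cobound a band in $P$. Adding both bands to the disk bounded by $f$ gives a surface of Euler characteristic $-1$ with two boundary curves, one in each annulus of $Y\cap T$. This surface is a twice-punctured projective plane.

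Neither boundary curve is trivial in $T$, because $X$ contains no projective plane and $\alpha$ is not a square. So both have slope $\alpha$, and we obtain an untwisted spine.
\end{proof}

\begin{lemma}\label{exists}
The manifold $X$ contains a spine.
\end{lemma}

\begin{proof}
Suppose not. By Lemmas \ref{faces} and \ref{five}, every disk face of $Q$ in $Y$ has at least six corners. If every disk face in $Y_1$ had at least three, there would be at most $2q/6+2q/3=q$ disk faces in all. This contradicts Lemma \ref{faces}, so some disk face $\Delta\subset Y_1$ has two corners.

Suppose that $\Delta$ spells $x^{\pm2}$ or $y^{\pm2}$. Its two edges are then parallel in $G_P$. Adding the band between them gives a M\"obius band whose boundary is trivial in $T$ or has slope $\alpha$. As before, this is impossible.

So $\Delta$ meets each of $x,y$ once. A regular neighbourhood in $Y_1$ of $\Delta\cup(Y_1\cap T)$ is a product $\Pi\times I$, where $\Pi$ is a pair of pants. Its complement in $Y_1$ is a solid torus $V$, attached along $\gamma\times I$ for a boundary curve $\gamma$ of $\Pi$. If $\gamma$ winds $\ell$ times around $V$, then $M_1$ has Heegaard genus at most one and fundamental group $\Z/\ell\Z$. Since $M_1$ is neither $S^3$ nor $S^1\times S^2$, we have $\ell\ge2$. Thus $(\Pi,V)$ is a spine.
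\end{proof}

\section{Analysis of spines}\label{spines}

We now show that spines cannot exist. Let $(\Pi,V)$ be a spine of order $\ell$. Cap off $\Pi$ with two meridian disks of $k$. A regular neighbourhood of the resulting disk together with $V$ is a punctured lens space, and its boundary is an essential sphere meeting $k$ four times. We take this sphere as $\widehat P$, with $Y_1$ a neighbourhood of $\Pi\cup V$. Since $n\ge3$, the other summand $M_2$ is not prime, so the results of \S\ref{short} apply to $Y$.

The curves $\Pi\cap T$ are longitudes of the filling torus in $X(\beta)$. They therefore cobound an annulus in it that contains its core $c$. Adding this annulus to $\Pi$ gives a surface $\Sigma$, properly embedded in
$$E=X(\beta)\smallsetminus\operatorname{int}V,$$
with $\partial\Sigma=\gamma$. It is a once-punctured torus if the spine is untwisted, and a once-punctured Klein bottle otherwise.

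Cutting $E$ along $\Sigma$ gives $Y$. Thus $\partial Y$ is the union of the frontier $R$ of a neighbourhood of $\Sigma$ and an annulus $A\subset\partial E$. The curves $z,w$ are the two curves of $R$ lying over $c$. We also write $\gamma$ for the core of $A$. This is an essential curve in $P$, and it bounds a disk in $H$. It separates $z$ from $w$ in the untwisted case, and is non-separating in the twisted case.

\begin{lemma}\label{gamma}
Every meridian meets $\gamma$ at least twice, and at least four times if the spine is untwisted.
\end{lemma}

\begin{proof}
The untwisted case is Lemma \ref{sep}. In the twisted case, a meridian meeting $\gamma$ once would give $M_2$ Heegaard genus at most one.

If a meridian misses $\gamma$, then $\gamma$ lies on the boundary of a solid torus $U\subset Y$. It is not a longitude, by the previous paragraph. It is non-trivial in $X$, because $P$ is incompressible. Gluing $U$ to $V$ along $A$ therefore gives a Seifert manifold over a disk with two exceptional fibres, which does not lie in a ball in $X$. Its boundary is an incompressible torus, contrary to the hyperbolicity of $X$.
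\end{proof}

It follows that $R$ is incompressible and boundary-incompressible in $E$, and that $E$ is irreducible with incompressible boundary.

Choose an essential sphere $\widehat F\subset X(\beta)$ meeting the core $\kappa$ of $V$ in the least possible number of points, say $2r\ge2$. Put $F=\widehat F\cap E$. Arrange that each boundary curve of $F$ meets $\gamma$ in $\ell$ points, and that all arcs and circles of $F\cap\Sigma$ are essential in both surfaces. The arcs are the edges of a graph $G_F$ on $\widehat F$, with $2r$ vertices of valence $\ell$.

Parametrise $\gamma$ by $\R/2\ell r\Z$ so that the ends of the arcs are the half-integers. The \emph{label} of an end is its residue modulo $2r$; it records the vertex of $G_F$ at which the end lies.

The \emph{faces} of $F$ are the components of $F\cap Y$, and their \emph{corners} are their arcs in $A$. A disk face with $m$ corners is bounded by a meridian that meets $\gamma$ in $m$ points. Counting Euler characteristics gives:
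\begin{equation}\label{count}
\text{$F$ has at least $2+(\ell-2)r$ disk faces, and $2\ell r$ corners in all.}
\end{equation}
In particular, if every disk face has at least four corners, then either $\ell=2$, or $\ell=3$ and $r\ge4$.

An \emph{S-cycle} is a pair of adjacent parallel arcs in $\Sigma$ such that each arc has label $i$ at one end and $i+1$ at the other. The next lemma is due to Wu \cite{Wu}; see also \cite{BZ,GLu}. We include the proof because $\Sigma$ may be one-sided.

\begin{lemma}\label{scycle}
Suppose that $r\ge2$. Then no two S-cycles have disjoint pairs of labels, and no S-cycle is the middle pair of four consecutive parallel arcs.
\end{lemma}

\begin{proof}
Shrink $V$ to $\kappa$. The bigon of an S-cycle becomes a M\"obius band that contains an arc of $\kappa$. Its boundary is a circle in $\widehat F$ through the vertices $i$ and $i+1$. If the S-cycle is the middle pair of four parallel arcs, the three bigons form a second M\"obius band. This one crosses $\widehat F$ along the first circle, and its boundary passes through the vertices $i-1$ and $i+2$.

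In either forbidden configuration we thus have two M\"obius bands whose boundaries are disjoint circles in $\widehat F$. These circles bound disjoint disks, one of which has at most $r-2$ vertices in its interior. Capping the corresponding band with this disk and perturbing gives a projective plane that meets $\kappa$ at most $r-1$ times. The boundary of its neighbourhood is an essential sphere meeting $\kappa$ at most $2r-2$ times, a contradiction.
\end{proof}

\begin{lemma}\label{untwisted}
There are no untwisted spines.
\end{lemma}

\begin{proof}
Suppose that $(\Pi,V)$ is untwisted. By Lemma \ref{gamma}, every disk face of $F$ has at least four corners, so $\ell\le3$. We will find a disk face with at most two.

The arcs in the punctured torus $\Sigma$ form three parallel families, some possibly empty, of sizes $n_1+n_2+n_3=\ell r$. We may assume that their ends fill consecutive intervals
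$$I_1,\ I_2,\ I_3,\ I_1+\ell r,\ I_2+\ell r,\ I_3+\ell r,$$
starting at $0$. The arc starting at $s\in I_i$ ends at $s^*+\ell r$, where $s^*$ is the mirror image of $s$ in $I_i$.

If $\ell=2$, the arcs starting at $s$ and at $s^*$ have the same labels. So every component of $G_F$ is a cycle of length at most two. An innermost one bounds the required face.

If $\ell=3$, then $r\ge4$. Since $\widehat F$ separates and $\Sigma$ is orientable, the two labels of each arc differ by an odd integer (the parity rule of \cite{CGLS}). Hence $n_i\equiv r\pmod2$ for each non-empty family.

If $n_i\ge r+2$, the $i$th family contains two S-cycles, centred at distance $r/2$ on either side of the midpoint of $I_i$. Their labels differ by $r$, contrary to Lemma \ref{scycle}. So $n_i\le r$ for each $i$, and therefore $n_1=n_2=n_3=r$.

Every arc now has labels $s$ and $-s$ for some $s$. So every component of $G_F$ consists of two vertices joined by three edges. An innermost component gives a disk face with two corners.
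\end{proof}

For twisted spines we need a description of the arcs in a punctured Klein bottle. Isotope $c$ in $\Sigma$ to meet $F\cap\Sigma$ minimally. Regard $\Pi$ as $\Sigma$ cut along $c$, with boundary curves $\gamma,c_1,c_2$.

\begin{lemma}\label{arcs}
Suppose that the spine is twisted and that some arc of $F\cap\Sigma$ meets $c$ more than once. Put $e=\ell r$. Then the origin of $\gamma$ can be chosen so that arcs leave $(0,e)$ towards $c_1$ and leave $(-e,0)$ towards $c_2$. Moreover, there are integers $u,v\ge0$ with $u+v<e$ such that the arc starting at $s\in(0,e)$ ends at
$$s-u\ \text{ if } s<u,\qquad -s\ \text{ if } u<s<e-v,\qquad s+v\ \text{ if } s>e-v.$$
The arcs of the second kind are parallel and meet $c$ twice. The others meet $c$ once.
\end{lemma}

\begin{proof}
The arcs of $F\cap\Pi$ have equally many ends on $c_1$ and on $c_2$. An arc from $c_1$ to itself would separate $c_2$ from $\gamma$, and would force more ends on $c_1$ than on $c_2$. So there is no such arc, and likewise for $c_2$.

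By hypothesis there are arcs from $c_1$ to $c_2$, so there are none from $\gamma$ to itself. Hence half of the ends on $\gamma$ lead to $c_1$ and half to $c_2$, and the two halves are complementary intervals.

Identify $c_1$ with $c_2$ by the reflection of $\Pi$ that preserves the arc system and acts on $\gamma$ by $s\mapsto-s$. The ends on $c_1$ then form a cyclically ordered set. The half-integers in $(0,e)$ form an interval in this set, and every other point is joined to itself by an arc from $c_1$ to $c_2$.

Gluing by this identification would produce a punctured torus. So the gluing that produces $\Sigma$ acts on the set as a reflection $\rho$. The points of $(0,e)$ that $\rho$ sends into $(0,e)$ form an initial segment and a final segment, each reversed by $\rho$. Let $u$ and $v$ be their lengths. Following the arcs now gives the stated formulae.
\end{proof}

We call the arcs that meet $c$ twice \emph{double edges}.

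\begin{theorem}\label{nospine}
There are no spines in $X$.
\end{theorem}

\begin{proof}
Suppose that $(\Pi,V)$ is a spine. By Lemma \ref{untwisted} and the remarks after Definition \ref{spine}, it is twisted and $\ell\ge3$. By Lemmas \ref{five} and \ref{untwisted}, no meridian spells a cyclically reduced word of length at most $5$.

Write $m$ for the number of corners of a disk face of $F$, and call the face \emph{short} if $m\le5$. By \eqref{count},
\begin{equation}\label{excess}
\sum_{\text{disk faces}}\Bigl(1-\frac m6\Bigr)\ge2,
\end{equation}
so short faces exist.

\smallskip\noindent\emph{Step 1: the words spelled by faces.}
The surface $R$ consists of two copies $\Pi_+,\Pi_-$ of $\Pi$. We may assume that $w$ joins $c_1\subset\Pi_-$ to $c_2\subset\Pi_+$, and that $z$ joins $c_2\subset\Pi_-$ to $c_1\subset\Pi_+$. Count a crossing of $z$ or $w$ from $\Pi_-$ to $\Pi_+$ as positive.

Traverse the boundary of a face. Each corner crosses $A$ either from $\Pi_+$ to $\Pi_-$, in which case we give it direction $\eta=1$, or the other way, with $\eta=-1$. If the following edge meets $c$ once, it contributes one letter with exponent $\eta$, and the next corner has direction $\eta$. If the edge misses $c$ or is double, the next corner has direction $-\eta$. So each face has an even number of edges of these last two kinds.

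Suppose that there are no double edges. A short face then either spells a word of length at most $5$ whose letters all have the same sign, or meets $z\cup w$ at most three times. The first possibility has been excluded, and the second contradicts Lemma \ref{twice}.

So Lemma \ref{arcs} applies. A double edge contributes $w^\eta z^{-\eta}$ or $z^\eta w^{-\eta}$. Hence a disk face with $d$ double edges spells a cyclically reduced word of length $m+d$. Thus every short face has $d\ge2$ and $m\ge4$. It follows that $\ell=3$ and $r\ge4$. By \eqref{excess}, there are at least six short faces.

\smallskip\noindent\emph{Step 2: choice of a face.}
The double edges start at the half-integers in $(u,3r-v)$. If double edges start at both $r-\frac12$ and $r+\frac12$, they form an S-cycle, and likewise at $2r\pm\frac12$. By Lemma \ref{scycle}, no two adjacent intervals among $(0,r)$, $(r,2r)$, $(2r,3r)$ can each contain two of the starting points.

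So all but at most two of the double edges start in a single one of these intervals, which we call the \emph{main} interval. Call the remaining double edges \emph{exceptional}. They lie in at most four faces, so there is a short face $\Delta$ with no exceptional edge.

Shifting the origin of $\gamma$ by $3r$ interchanges $u$ with $v$, and interchanges the first interval with the third. We may therefore assume that the main interval is $(r,2r)$ or $(2r,3r)$.

\smallskip\noindent\emph{Step 3: the succession of edges.}
Since $\ell=3$, every corner joins a point $s$ of $\gamma\subset\Pi_+$ to the point $s\pm2r$ of $\gamma\subset\Pi_-$, with the same sign for all corners. The pattern in Lemma \ref{arcs} is invariant under $s\mapsto-s$, so we may assume that the sign is positive.

If an edge of $\Delta$ starts at $s$ and follows a corner of direction $\eta$, define its \emph{position} to be $t=\eta s\in\R/6r\Z$. Put
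$$J^+=(0,u),\quad J^-=(-u,0),\quad K^-=(3r-v,3r),\quad K^+=(3r,3r+v).$$
Let $g$ be the map that interchanges $J^+$ with $J^-$ and $K^+$ with $K^-$ by translations, and fixes all other points. The fixed half-integers are the positions of double edges. By Lemma \ref{arcs} and Step 1:
\begin{itemize}
\item the edge after one at position $t$ has position $g(t)+2r$;
\item the first letter of an edge is $w^\eta$ if $t\in(0,3r)$, and $z^\eta$ if $t\in(3r,6r)$.
\end{itemize}

\smallskip\noindent\emph{Step 4: the main interval is $(r,2r)$.}
Here $u,v<2r$, and the double edges of $\Delta$ have positions in $(r,2r)\cup(4r,5r)$. Since $\Delta$ has no exceptional edge, Step 3 shows that:
\begin{itemize}
\item a double edge in $(r,2r)$ is preceded by an edge in $J^+$ and followed by an edge in $K^+$;
\item a double edge in $(4r,5r)$ is preceded by an edge in $K^+$ and followed by an edge in $J^+$.
\end{itemize}
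As $m\le5$, the face $\Delta$ has exactly two double edges, and each of its other edges is adjacent to one of them. On one side the double edges are separated by a single edge, so one of them lies in $(r,2r)$ and the other in $(4r,5r)$.

For some $a,b\ge1$, the face $\Delta$ or its reverse therefore spells
$$(wz^{-1})\,z^{-a}\,(z^{-1}w)\,w^{b},$$
up to inverting both letters. As a cyclic word this is $z^{-a-2}w^{b+2}$, contrary to Lemma \ref{sep}.

\smallskip\noindent\emph{Step 5: the main interval is $(2r,3r)$.}
Here $2r-1\le u<3r$ and $v<r$, and the double edges of $\Delta$ have positions in $(2r,4r)$. By Step 3, each of them is both preceded and followed by an edge in $J^-$. So $\Delta$ has two double edges and $m-2$ edges in $J^-$. Going once around $\Delta$ gives
$$2rm+(m-2)u\equiv0\pmod{6r}.$$

If $m=4$, then $u=2r$. The arcs starting in $(0,u)$ then give a loop at every vertex of $G_F$. An innermost loop is inessential in $F$, a contradiction.

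If $m=5$, then $u=8r/3$. On one side the two double edges of $\Delta$ are separated by a single edge, so their positions differ by $4r+u\equiv2r/3$. But both positions lie in the open interval $(u,6r-u)$, which has length $2r/3$. This last contradiction proves the theorem.
\end{proof}

\begin{theorem}[= Theorem \ref{main}]\label{final}
Let $k$ be a hyperbolic knot in a closed orientable $3$-manifold $M$ with $n\ge3$ prime summands. If $k$ has a non-trivial reducible surgery, then it meets every essential sphere in $M$ in at least $\max\{6,n\}$ points.
\end{theorem}

\begin{proof}
Let $p$ be the least number of points in which $k$ meets an essential sphere. We saw in \S\ref{graphs} that $p$ is even and at least $4$, and Lemma \ref{handlebody} gives $p\ge n$. If $p=4$, then $X$ contains a spine by Lemma \ref{exists}. This contradicts Theorem \ref{nospine}, so $p\ge6$.
\end{proof}

\begin{corollary}[= Corollary \ref{maincor}]
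Under the hypotheses of Corollary \ref{maincor}, every non-trivial rational tangle replacement in $B$ yields a non-split prime link.
\end{corollary}

\begin{proof}
The double branched cover of a non-trivial link is never $S^3$ \cite{Wa}. So the double branched cover $M$ of $L$ has at least three prime summands, and the given decomposing sphere lifts to an essential sphere in $M$. The arc $\tau$ lifts to a hyperbolic knot that meets this sphere in at most four points.

The tangle replacement lifts to a non-trivial Dehn surgery on this knot, and the resulting manifold is irreducible by Theorem \ref{final}. A split or composite link has a reducible double branched cover, so the new link is neither.
\end{proof}

\end{document}
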